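\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{The Limit Equation and Large Solutions to the Vacuum Einstein Constraint Equations on Asymptotically Euclidean Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the limit equation criterion for the vacuum conformal constraint equations on asymptotically Euclidean manifolds. The mean curvature is positive, asymptotically radial, and decays at a rate below a dimensional constant $\delta_n>n/2$, so data with finite ADM energy and momentum are included. We deduce that every asymptotically Euclidean metric, of any Yamabe class, admits non-zero mean curvatures for which the equations are solvable for all transverse-traceless tensors, and that every asymptotically Euclidean conformal class contains vacuum data which are maximal outside a compact set. The main tool is a weighted Hardy inequality for the vector equation, with a quantitative constant.
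\end{abstract}

\tableofcontents

\section{Introduction}
Initial data for the vacuum Einstein equations consist of a manifold $M$ of dimension $n\geq3$, a Riemannian metric $\tilde g$ and a symmetric $2$-tensor $\tilde K$, subject to the constraint equations
\begin{equation}\label{constraints}
R_{\tilde g}-|\tilde K|_{\tilde g}^2+(\tr_{\tilde g}\tilde K)^2=0,\qquad \dv_{\tilde g}\tilde K-d\tr_{\tilde g}\tilde K=0 .
\end{equation}
Every such set of data has a maximal globally hyperbolic development \cite{CBG}. Isolated gravitating systems are described by data which are asymptotically Euclidean (AE).

The standard way to construct solutions of \eqref{constraints} is the conformal method \cite{Li,CBY}. One prescribes a metric $g$, a function $\tau$ (the mean curvature) and a symmetric, trace-free, divergence-free tensor $\sigma$ (a TT-tensor), and sets
$$\tilde g=\varphi^{N-2}g,\qquad \tilde K=\frac{\tau}{n}\tilde g+\varphi^{-2}(\sigma+LW).$$
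Here $N=2n/(n-2)$ and $(LW)_{ij}=\nabla_iW_j+\nabla_jW_i-\frac2n(\dv W)g_{ij}$. Write $c=\sqrt{(n-1)/n}$ and $\Delta=\dv\nabla$, let $R$ be the scalar curvature of $g$, and note that $N+2=4(n-1)/(n-2)$. The constraints then become a system for a positive function $\varphi$ and a $1$-form $W$:
\begin{subequations}\label{CE}
\begin{align}
-(N+2)\Delta\varphi+R\varphi+c^2\tau^2\varphi^{N-1}&=|\sigma+LW|^2\varphi^{-N-1} &&\text{[Lichnerowicz equation]}\label{Lich}\\
\dv LW&=c^2\varphi^Nd\tau &&\text{[vector equation]}.\label{vec}
\end{align}
\end{subequations}

On a closed manifold, non-constant $\tau$ and large $\sigma$ can be treated when $d\tau/\tau$ is small (the near-CMC case \cite{IM}), and more generally by the criterion of Dahl, Gicquaud and Humbert \cite{DGH}. This criterion gives a solution for $\tau>0$ whenever the \emph{limit equation}
\begin{equation}\label{limit}
\dv LW=\alpha\,c\,|LW|\,\frac{d\tau}{\tau}
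\end{equation}
has no non-trivial solution with $\alpha\in(0,1]$. It has been extended to asymptotically hyperbolic \cite{GS} and asymptotically cylindrical \cite{DL} manifolds. On an AE manifold one requires $\varphi\to1$ and $\tau\to0$ at infinity. For $\tau\equiv0$ the system decouples, and it is solvable exactly when $g$ is Yamabe positive \cite{Can,Ma05}. For $\tau\not\equiv0$ the main results are the following.
\begin{itemize}
\item Choquet-Bruhat, Isenberg and York \cite{CBIY} treat perturbations of the case $\tau\equiv0$. Dilts, Isenberg, Mazzeo and Meier \cite{DIMM} allow any $\tau$ when $g$ is Yamabe positive and both $\sigma$ and the limit of $\varphi$ are small; see also \cite{HM,BH}.
\item A near-CMC theorem is also proved in \cite{DIMM}. However, the weighted Poincar\'e inequality prevents $d\tau$ from being arbitrarily small compared with $\tau$, so it is unclear whether its hypothesis can be met \cite{Di,CN}.
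\item Dilts, in work with Gicquaud and Isenberg \cite{Di}, derives the limit equation on AE manifolds. Its solution is shown to be non-trivial only under a near-CMC condition, which meets the same obstacle.
\item Dilts and Isenberg \cite{DI} show that there are some solvable data whose metric is not Yamabe positive.
\item Castillon and Nguyen \cite{CN} solve the system on Euclidean space for radial data with $\sigma\equiv0$. They point out that the limit equation criterion remains unproved in the AE setting.
\end{itemize}
To our knowledge, no non-zero $\tau$ was known, even on $\RR^n$, for which \eqref{CE} is solvable for every $\sigma$. The difficulty is that $d\tau/\tau\approx-\delta\,dr/r$ when $\tau\approx r^{-\delta}$. The coupling is therefore critical at infinity, and it is not small: asymptotic flatness requires $\delta>1$, and the usual condition for finite ADM energy and momentum is $\delta>n/2$.

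In this paper we show that the coupling at infinity is nevertheless a strict contraction, in a suitable weighted norm, as long as $\delta<\delta_n$, where
$$\delta_n>\frac n2\quad\text{for all }n\geq3,\qquad \delta_3=\frac{18}{\sqrt{139}}=1.526\ldots$$
(see Theorem \ref{hardy}). This yields the limit equation criterion on AE manifolds for asymptotically radial mean curvatures in this range (see Theorem \ref{main}). No smallness and no Yamabe condition are needed.

We give two applications. First, every AE metric admits positive mean curvatures for which \eqref{CE} is solvable for all TT-tensors (see Theorem \ref{nearCMC}). On $\RR^n$ one can take any multiple of $(1+r^2)^{-\delta/2}$ with $(n-1)/2<\delta<\delta_n$ (see Corollary \ref{flat}). Second, for every AE metric and every TT-tensor the system is solvable with a compactly supported mean curvature, or with one that has any prescribed decaying behaviour at infinity (see Theorem \ref{everyclass}). Thus every AE conformal class contains vacuum initial data.

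Section 2 fixes the setting and defines the map whose fixed points we seek. Section 3 proves the Hardy inequality. Section 4 establishes the limit equation criterion, and Section 5 contains the applications.

\section{Preliminaries}
Let $M$ be a connected manifold without boundary. We assume that the complement of some compact set is a disjoint union of finitely many ends, each identified with the exterior of a ball in $\RR^n$. Let $e$ be the Euclidean metric on the ends, and let $\rho\geq1$ be a smooth function equal to $r=|x|$ outside a compact set. We use the weighted norms
$$\|u\|_{W^{k,p}_\eta}=\sum_{j\leq k}\big\|\rho^{\,j-\eta-n/p}\,\nabla^ju\big\|_{L^p},\qquad L^p_\eta=W^{0,p}_\eta .$$
The Sobolev embeddings hold with unchanged weight, and $W^{2,p}_{\eta'}\subset W^{1,p}_\eta$ is compact for $\eta'<\eta$ (see \cite{Ba}). The space of bounded continuous functions is denoted by $C_b$.

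Fix $q$ with $\frac{n-3}2<q<n-2$. In dimension three this means $0<q<1$. The data are smooth and consist of
\begin{equation}\label{data}
\begin{aligned}
&\bullet\ \text{a metric $g$ with $|\partial^j(g-e)|\leq C\rho^{-q-j}$ on the ends, for $j\leq2$,}\\
&\bullet\ \text{a function $\tau$ with $|\tau|+\rho|d\tau|\leq C\rho^{-1-q}$,}\\
&\bullet\ \text{a TT-tensor $\sigma$ with $|\sigma|\leq C\rho^{-1-q}$.}
\end{aligned}
\end{equation}
By a \emph{solution} of \eqref{CE} we mean a smooth pair $(\varphi,W)$ satisfying the equations, with $\varphi>0$ and
\begin{equation}\label{class}
\varphi-1,\ W\in W^{2,p}_{-q'}\qquad\text{for all }p\in[2,\infty)\text{ and }q'\in(0,q).
\end{equation}
If $q>\frac{n-2}2$, the resulting data $(\tilde g,\tilde K)$ have well-defined, finite ADM energy and momentum.

The linear theory we need is classical. Part (i) below includes the fact that an AE manifold has no conformal Killing field vanishing at infinity.

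\begin{Proposition}[see \cite{Ba,LM,COM,Ma05}]\label{linear}
Let $1<p<\infty$ and $2-n<\eta<0$.
\begin{enumerate}
\item[(i)] The operator $\dv L:W^{2,p}_\eta\to L^p_{\eta-2}$ is an isomorphism.
\item[(ii)] If $U$ is continuous and $U=O(\rho^{-2-q})$, then $-\Delta+U:W^{2,p}_\eta\to L^p_{\eta-2}$ is Fredholm of index zero, and the elements of its kernel tend to zero at infinity.
\end{enumerate}
\end{Proposition}
By uniqueness, the inverse of any of these operators does not depend on $p$ or $\eta$.

Let $\beta$ be a number, to be chosen in Section 3, such that
\begin{equation}\label{beta}
\max\Big\{-q,\ 1-\frac n2\Big\}<\beta<\frac{3-n}2 .
\end{equation}
We set
$$\gamma=1-\beta,\qquad w=\rho^{2\gamma-n},\qquad\Theta=2+\rho^\beta,\qquad \|f\|^2=\int_M|f|^2w\,dv .$$
Thus $\|\cdot\|$ is the norm of $L^2_{\beta-1}$, and $\|\tau\|$ and $\|\sigma\|$ are finite. The exponents $\beta$, $2\beta$ and $2\gamma-n$ all lie in $(2-n,0)$. For $\eta$ in this interval, $-\Delta\rho^\eta$ is asymptotic to a positive multiple of $\rho^{\eta-2}$, while $R=O(\rho^{-2-q})$. We can therefore fix a smooth compactly supported function $\chi\geq0$ and a constant $c_0>0$ such that the operator $P=-\Delta+R+\chi$ satisfies
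\begin{equation}\label{P}
Pw\geq0,\qquad P\Theta\geq c_0\rho^{\beta-2}\qquad\text{on }M.
\end{equation}
Considering $u/\Theta$ shows that $P$ obeys the maximum principle: if $Pu\leq0$ and $\limsup u\leq0$ at infinity, then $u\leq0$. In particular $P$ is an isomorphism between the spaces of Proposition \ref{linear}.

We will use twice that every positive function $\varphi$ satisfies
\begin{equation}\label{chain}
-\Delta(\varphi^{N+2})\leq-(N+2)\varphi^{N+1}\Delta\varphi .
\end{equation}
The solvability of the Lichnerowicz equation on AE manifolds is characterized in \cite{DI,DM}. We need a special case with uniform bounds, and include its proof.

\begin{Lemma}\label{lichlemma}
Let $\Lambda\geq1$. Let $\tau$ and $h$ be continuous functions with $|\tau|\leq\Lambda\rho^{-1-q}$, $\tau^2\geq1/\Lambda$ on $\supp\chi$, and $0\leq h\leq\Lambda\rho^{\beta-2}$. Then
\begin{equation}\label{lichh}
-(N+2)\Delta\psi+R\psi+c^2\tau^2\psi^{N-1}=h\psi^{-N-1}
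\end{equation}
has a unique positive solution $\psi\in\bigcap_pW^{2,p}_{\rm loc}$ tending to $1$ at infinity. For fixed $\Lambda$, these solutions are bounded below by a positive constant and form a precompact subset of $C_b$.
\end{Lemma}
\begin{proof}
Let $Y=K\Theta$. Since $2N/(N+2)>1$, for $K=K(\Lambda)\geq1$ large we have
$$-\Delta Y+RY+c^2\tau^2Y^{\frac{2N}{N+2}}\geq Kc_0\rho^{\beta-2}-\chi Y+c^2\tau^2Y^{\frac{2N}{N+2}}\geq h .$$
By \eqref{chain}, $\psi_+=Y^{1/(N+2)}\geq1$ is a supersolution. Let $\psi_-$ be the solution of
$$-(N+2)\Delta\psi_-+\big(|R|+c^2\Lambda^2\rho^{-2-2q}\big)\psi_-=0$$
tending to $1$ at infinity. Then $0<\inf\psi_-$ and $\psi_-\leq1$, so $\psi_-$ is a subsolution.

On each member of a smooth exhaustion of $M$ there is therefore a solution $\psi_j$ of \eqref{lichh} with boundary value $1$ and $\psi_-\leq\psi_j\leq\psi_+$. It satisfies $|\Delta\psi_j|\leq C\rho^{\beta-2}$ with $C=C(\Lambda)$. Hence $|\psi_j-1|\leq C\psi_0$, where $\psi_0$ is the decaying solution of $-\Delta\psi_0=\rho^{\beta-2}$. Together with interior estimates, this gives a solution on $M$ and the asserted precompactness.

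If $\psi$ and $\psi'$ are two solutions, then $y=\psi'/\psi$ tends to $1$ and satisfies
$$-(N+2)\psi^{-1}\dv(\psi^2\nabla y)+c^2\tau^2\psi^{N-1}(y^{N-1}-y)+h\psi^{-N-1}(y-y^{-N-1})=0 .$$
The maximum principle on $\{y>1\}$ gives $y\leq1$, and by symmetry $y=1$.
\end{proof}

Suppose now that $\tau$ does not vanish on $\supp\chi$. For $\varphi\in C_b$, let $W$ be the solution of $\dv LW=c^2|\varphi|^Nd\tau$ given by Proposition \ref{linear}. It belongs to $W^{2,p}_\beta$ for all $p$, so $|\sigma+LW|\leq C\rho^{\beta-1}$. We define $T_\tau(\varphi)$ to be the solution of \eqref{lichh} with $h=|\sigma+LW|^2$.

\begin{Proposition}\label{compact}
The map $T_\tau:C_b\to C_b$ is continuous and compact. More generally, let $\tau_j\to\tau$ in $C^1_{\rm loc}$, with a uniform constant in \eqref{data}, and let $(\varphi_j)$ be bounded in $C_b$. Then $T_{\tau_j}(\varphi_j)$ has a subsequence converging in $C_b$. If $\varphi_j\to\varphi$ in $C_b$, then $T_{\tau_j}(\varphi_j)\to T_\tau(\varphi)$.
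\end{Proposition}
\begin{proof}
Take $p>n$. The sources $|\varphi_j|^Nd\tau_j$ are bounded in $L^p_{\beta-2}$. So Lemma \ref{lichlemma} applies for large $j$ with a fixed $\Lambda$, and gives a convergent subsequence. If $\varphi_j\to\varphi$, the sources converge in $L^p_{\beta-2}$ by dominated convergence, and $LW_j$ converges uniformly. Every limit point of $T_{\tau_j}(\varphi_j)$ then solves the equation defining $T_\tau(\varphi)$, and we conclude by uniqueness.
\end{proof}

\begin{Remark}\label{fixed}
The fixed points of $T_\tau$ are exactly the solutions of \eqref{CE}. Indeed, at a fixed point $\dv LW=O(\rho^{-2-q})$, and then $\Delta\varphi=O(\rho^{-2-q})$. This gives \eqref{class}, and smoothness follows from elliptic regularity. If the set of fixed points is bounded, it is compact in $C_b$. By Proposition \ref{linear}, the set of solutions is then compact in each of the spaces \eqref{class}.
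\end{Remark}

\section{A Hardy Inequality for the Vector Equation}
In this section we estimate $LW$ when the source of the vector equation is radial, first on Euclidean space and then on $M$. We write $d=(n-1)/2$.

\begin{Theorem}[\textbf{Hardy inequality}]\label{hardy}
There is a constant $\delta_n>n/2$, equal to $18/\sqrt{139}$ for $n=3$, with the following property. For every $\delta\in(0,\delta_n)$ and every $\gamma>d$ sufficiently close to $d$, there is $\theta_0<1$ such that, if $X\in W^{2,2}_{1-\gamma}(\RR^n)$ is $C^1$ near the origin and satisfies
$$\dv LX=-c\,\delta\,h\,\frac{dr}r\qquad\text{with }h\geq0,$$
then
$$\int_{\RR^n}|LX|^2r^{2\gamma-n}dx\leq\theta_0^2\int_{\RR^n}h^2r^{2\gamma-n}dx .$$
\end{Theorem}

We separate variables, as is done for the Hardy--Leray inequality in \cite{CM}. For $n\geq4$ it is enough to bound each spherical mode. For $n=3$ the mode of degree one is too large, and we have to use the sign of $h$. We do so by adding a quadratic form which is nonnegative on nonnegative functions, in the spirit of the linear programming bounds of \cite{DGS}.

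\begin{proof}
\emph{Step 1: separation of variables.} Let $Y$ be a spherical harmonic of degree $\ell$ with unit $L^2$-norm on the unit sphere $S$. Put $\mu=\ell(\ell+n-2)$ and $k=\mu-(n-1)$. For $\lambda=-\gamma+i\omega$ and $z=\lambda+n$, consider the field
\begin{equation}\label{mode}
X=r^{\lambda+1}\big(aY\partial_r+b\nabla Y\big),
\end{equation}
where $\nabla Y$ is the gradient on $S$, extended as a field homogeneous of degree zero. Let $H$ be the trace-free Hessian of $Y$ on $S$. The tensor $r^{-\lambda}LX$ has radial component $uY$, mixed component $v\nabla Y$ and tangential part $-\frac{uY}{n-1}g_S+2bH$, where
$$u=\frac2n\big((n-1)\lambda a+\mu b\big),\qquad v=a+\lambda b .$$
Since $\dv_SH=-\frac{(n-2)k}{n-1}\nabla Y$, we find
\begin{align}
r^{1-\lambda}\dv LX&=(zu-\mu v)\,Y\partial_r+\Big(zv-\frac{u+2(n-2)kb}{n-1}\Big)\nabla Y,\label{divmode}\\
c^2\int_S|LX|^2&=|u|^2+2c^2\mu|v|^2+\frac{4(n-2)}{n}k\mu|b|^2.\label{normmode}
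\end{align}
When $\dv LX$ is radial, let $C_\ell(\lambda)$ be the quotient of \eqref{normmode} by $|zu-\mu v|^2$. For $\ell=0$ only $u$ is present, and for $\ell=1$ we have $k=0$ and $u=(n-1)zv$. Hence
\begin{equation}\label{C01}
C_0=\frac1{|z|^2},\qquad C_1=\frac{|z|^2+2/n}{|z^2-1|^2}.
\end{equation}
For $\ell\geq2$, the last coefficient in \eqref{divmode} vanishes exactly when $(b,v,u)$ is a multiple of
\begin{equation}\label{bvu}
\begin{gathered}
b=(n-2)\lambda+n^2,\qquad v=2\big((n-1)k+1-\lambda^2\big),\\
u=2(n-1)z(1-\lambda^2)+2k\big((2n-3)\lambda+n\big).
\end{gathered}
\end{equation}
For these values,
\begin{equation}\label{F}
zu-\mu v=-2(n-1)(\lambda-\ell)(\lambda-\ell+2)(z+\ell)(z+\ell-2).
\end{equation}
These formulas show that, for $\gamma$ near $d$, the functions $C_\ell$ are continuous and uniformly $O((1+\ell^2+\omega^2)^{-1})$. So
$$K_\ell(\gamma)=\sup_{\omega\in\RR}C_\ell(-\gamma+i\omega)$$
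tends to $K_\ell(d)$ as $\gamma\to d$, uniformly in $\ell$.

Now let $X$ be as in the statement, with $d<\gamma<n/2$, and assume that the integral of $h^2r^{2\gamma-n}$ is finite. Since $\gamma>1$, the fields $r^{\gamma-1}X$ and $r^\gamma\nabla X$ are square integrable on the cylinder $\RR\times S$ with coordinate $\log r$. On each sphere, expand $X$ into fields $Y\partial_r$, fields $\nabla Y$, and a tangential divergence-free remainder. The operator $\dv L$ preserves this orthogonal decomposition. The remainder is therefore harmonic on $\RR^n\setminus\{0\}$, and it vanishes because $2-n<1-\gamma<0$. The Fourier transform in $\log r$ writes the rest as a superposition of fields \eqref{mode}. By Plancherel's theorem,
\begin{equation}\label{planch}
\int_{\RR^n}|LX|^2r^{2\gamma-n}dx\leq\delta^2\sum_{\ell\geq0}K_\ell(\gamma)I_\ell,\qquad I_\ell=\int_{\RR^n}h_\ell^2\,r^{2\gamma-n}dx,
\end{equation}
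where $h_\ell$ is the component of degree $\ell$ of $h$ on each sphere. It remains to find $\delta_n>n/2$ such that
\begin{equation}\label{goal}
\sum_\ell K_\ell(d)I_\ell\leq\delta_n^{-2}\sum_\ell I_\ell .
\end{equation}

\emph{Step 2: the line $\gamma=d$.} Put $t=\omega^2$. From \eqref{C01},
$$C_0=\frac1{t+(d+1)^2},\qquad C_1=\frac{t+(d+1)^2+2/n}{(t+d^2)\big(t+(d+2)^2\big)},$$
and both functions decrease in $t$. For $\ell\geq2$ set
$$B=d^2+d,\qquad E=k+B,\qquad y_\pm=(d+1)^2+\Big(2\pm\frac1{2d}\Big)k,\qquad k'=k-\frac{d^2-1}{2d}.$$
Then \eqref{bvu} reads
$$\frac u{4d}=-(d-1)(t+y_+)+i\omega(t+y_-),\quad\frac v{4d}=k'+\frac t{2d}+i\omega,\quad b=2d^2+5d+1+i(n-2)\omega .$$
Dividing \eqref{normmode} and the squared modulus of \eqref{F} by $16d^2$, we obtain $C_\ell=\mathcal N/\mathcal D$, where
\begin{align*}
\mathcal N&=(d-1)^2(t+y_+)^2+t(t+y_-)^2+\frac{4d\mu}n\Big[\Big(k'+\frac t{2d}\Big)^2+t\Big]\\
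&\qquad+\frac{(n-2)k\mu}{4d^2n}\Big[(2d^2+5d+1)^2+(n-2)^2t\Big],\\
\mathcal D&=\big((t+E)^2+t\big)\big((t+E-2)^2+9t\big)\\
&=t^4+(4E+6)t^3+(6E^2+8E+9)t^2+(4E^3-2E^2+4E+4)t+E^2(E-2)^2 .
\end{align*}

\emph{Step 3: the case $n=3$.} Here $d=1$, $K_0(1)=1/4$ and $K_1(1)=14/27$. For $\ell=2$,
$$C_2=\frac{t^3+22t^2+142t+256}{t^4+30t^3+273t^2+820t+576}\leq\frac49 .$$
For $\ell\geq3$ we have $k\geq10$, $\mathcal D\geq(t+k+2)^2(t+k)^2$ and
$$\mathcal N=t\Big(t+4+\frac{3k}2\Big)^2+\frac43(k+2)\Big[\Big(k+\frac t2\Big)^2+t\Big]+\frac{k(k+2)(t+64)}{12}.$$
We use the inequalities
$$t+4+\tfrac{3k}2\leq\tfrac85(t+k+2),\quad 40t\leq(t+k)^2,\quad(k+\tfrac t2)^2+t\leq(t+k)^2,\quad t+64\leq\tfrac{32}5(t+k).$$
They give $C_\ell\leq\frac8{125}+\frac19+\frac2{45}<\frac14$.

Consider the operator on $S^2$ which averages a function over the circle at distance $2\pi/3$ from each point. It preserves nonnegativity. By the Funk--Hecke formula, it multiplies harmonics of degree $\ell$ by the Legendre value $P_\ell(-\frac12)$. This value is at most $1$, and equals $1,-\frac12,-\frac18$ for $\ell=0,1,2$. Pairing $h\geq0$ with its average gives
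$$0\leq I_0-\frac12I_1-\frac18I_2+\sum_{\ell\geq3}I_\ell .$$
We add $\frac{29}{162}$ times the right side to $\sum K_\ell(1)I_\ell$. Since
$$\frac14+\frac{29}{162}=\frac{14}{27}-\frac{29}{324}=\frac{139}{324},\qquad\frac49-\frac{29}{1296}<\frac{139}{324},$$
we obtain \eqref{goal} with $\delta_3^{-2}=139/324$. This is less than $4/9$.

\emph{Step 4: the case $n\geq4$.} Now $d\geq3/2$. Set $\delta_*=n/2=d+\frac12$. We show that $\delta_*^2C_\ell<1$ for all $\ell$ and $t$. Since $C_\ell\to0$ as $\ell+t\to\infty$, \eqref{goal} then holds with $\delta_n=(\sup_\ell K_\ell(d))^{-1/2}>n/2$.

The claim is clear for $\ell=0$. For $\ell=1$ it follows from
$$d^2(d+2)^2-\delta_*^2(d+1)^2=\frac{d-1}4(4d^2+7d+1)>\delta_*=\frac2n\delta_*^2 .$$
For $\ell\geq2$, write $\mathcal N=t^3+\nu_2t^2+\nu_1t+\nu_0$. We compare the coefficients of $\delta_*^2\mathcal N$ with those of $\mathcal D$, using
\begin{gather*}
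k\geq2d+2\geq5,\qquad B\geq\tfrac{15}4,\qquad\mu=k+2d\leq2k,\qquad0<k'\leq k,\\
(d-1)^2\leq B,\qquad y_+\leq B+3k,\qquad y_-\leq B+\tfrac52k,\qquad\delta_*^2=B+\tfrac14\leq E .
\end{gather*}
The coefficient of $t^3$ is $\delta_*^2<4E+6$. For $t^2$, we have $\nu_2=(d-1)^2+2y_-+\frac\mu{dn}\leq6E$, so $\delta_*^2\nu_2\leq6E^2$. For $t$, we have
\begin{align*}
\nu_1&=2(d-1)^2y_++y_-^2+\frac{4d\mu}n\Big(1+\frac{k'}d\Big)+\frac{(n-2)^3}{4d^2n}k\mu\\
&\leq2B(B+3k)+\big(B+\tfrac52k\big)^2+4k+\tfrac83k^2+2k^2\\
&\leq3B^2+11Bk+12k^2\leq12E^2 .
\end{align*}
Since $B^3+B^2k+4k^3\geq8B^2+20k^2\geq5E^2$, it follows that
$$\delta_*^2\nu_1\leq B(3B^2+11Bk+12k^2)+3E^2=4E^3-(B^3+B^2k+4k^3)+3E^2\leq4E^3-2E^2 .$$
For the constant term, put $G=E(E-2)$ and $J=\delta_*(d-1)y_+$. Then
\begin{equation}\label{nu0}
\delta_*^2\nu_0<J^2+k\mu\Big[dnk+\big(d^2+\tfrac52d+\tfrac12\big)^2\Big].
\end{equation}
Direct expansion gives
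$$G-J=k^2+\Big(\frac{5d}2-\frac34+\frac1{4d}\Big)k+\frac{(d-1)^2(d+1)}2\geq k^2+2dk=k\mu .$$
From $k\geq2d+2$ we also get
$$G-dnk=k(k+d-2)+B(B-2)\geq B(B+4),\qquad J\geq\delta_*(d-1)(d+1)(d+5).$$
Therefore
$$G+J-dnk-\big(d^2+\tfrac52d+\tfrac12\big)^2\geq d^4+\tfrac52d^3-\tfrac34d^2-4d-\tfrac{11}4>0\qquad\text{for }d\geq\tfrac32 .$$
By \eqref{nu0}, $\delta_*^2\nu_0<J^2+(G-J)(G+J)=G^2$. This is the constant term of $\mathcal D$, and the proof is complete.
\end{proof}

For the rest of the paper we fix $\delta\in(0,\delta_n)$. We also fix $\gamma$ as in Theorem \ref{hardy}, so close to $d$ that $\beta=1-\gamma$ satisfies \eqref{beta}. The inequality passes to $M$ as follows.

\begin{Proposition}\label{hardyM}
There are constants $\theta<1$, $s_0>1$ and $\varepsilon_0>0$, depending only on $(M,g)$, $\rho$, $q$ and $\delta$, with the following property. Let $\Xi$ be a measurable $1$-form such that
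\begin{equation}\label{admissible}
\Xi=-\kappa\frac{d\rho}\rho+\xi,\qquad0\leq\kappa\leq\delta,\qquad\kappa=0\text{ on }\{\rho<s_0\},\qquad\rho|\xi|\leq\varepsilon_0 .
\end{equation}
If $h\geq0$, $\|h\|<\infty$, and $W\in W^{2,2}_\beta$ solves $\dv LW=c\,h\,\Xi$, then $\|LW\|\leq\theta\|h\|$.
\end{Proposition}
\begin{proof}
By Proposition \ref{linear}, the term $\xi$ contributes at most $C\varepsilon_0\|h\|$ to $\|LW\|$. After replacing $h$ by $\kappa h/\delta$, it thus suffices to treat the equation $\dv LW=-c\delta h\,d\rho/\rho$ with $h$ supported in $\{\rho\geq s\}$ and $s$ large.

Let $X_j$ be the solution of the Euclidean equation on $\RR^n$ whose source is the given one on the $j$-th end, extended by zero. Proposition \ref{linear} with the weights $\beta$ and $\beta/2$ gives
$$\|X_j\|_{W^{2,2}_\beta}\leq C\|h\|,\qquad\|X_j\|_{W^{2,2}_{\beta/2}}\leq Cs^{\beta/2}\|h\| .$$
By the second estimate, the $W^{2,2}_\beta$-norm of $X_j$ on $\{r\leq2\sqrt s\}$ is at most $Cs^{\beta/4}\|h\|$.

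Let $\zeta$ be a smooth cut-off function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define $W'$ on $M$ to be $\zeta(r/\sqrt s)X_j$ on the $j$-th end and zero elsewhere. The errors due to the cut-off and to $g-e$ satisfy
$$\|\dv L(W-W')\|_{L^2_{\beta-2}}\leq C\big(s^{\beta/4}+s^{-q/2}\big)\|h\| .$$
The same bound holds for $\|L(W-W')\|$, by Proposition \ref{linear}. Applying Theorem \ref{hardy} to each $X_j$ and summing squares over the ends, we get
$$\|LW\|\leq\big(\theta_0+Cs^{\beta/4}+Cs^{-q/2}\big)\|h\| .$$
Since $\beta<0$, the result follows by taking $s_0$ large and $\varepsilon_0$ small.
\end{proof}

\section{The Limit Equation on Asymptotically Euclidean Manifolds}
We use the following form of the fixed point theorem of Leray, Schauder and Schaefer.

\begin{Theorem}[see \cite{GD}]\label{LS}
Let $T$ be a continuous compact map of a Banach space into itself, and let $\Lambda>0$. If no $x$ of norm $\Lambda$ satisfies $x=tT(x)$ with $t\in[0,1]$, then $T$ has a fixed point.
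\end{Theorem}

\begin{Definition}\label{radial}
A positive function $\tau$ is \emph{asymptotically radial} (with rate at most $\delta$) if, outside a compact set,
$$\frac{d\tau}\tau=-\kappa\frac{d\rho}\rho+\xi\qquad\text{with }0\leq\kappa\leq\delta\text{ and }\rho|\xi|\leq\varepsilon_0 .$$
\end{Definition}
For example, this holds if $\tau=\rho^{-\delta}f$ with $f>0$ and $\rho|df|/f\to0$. Nothing but positivity is required on compact sets. Negative $\tau$ are covered by changing the signs of $\tau$, $\sigma$ and $W$.

\begin{Theorem}[\textbf{Limit equation criterion}]\label{main}
Let $g$ and $\tau$ satisfy \eqref{data}. Assume that $\tau$ is positive and asymptotically radial with rate at most $\delta<\delta_n$. Then one or both of the following hold.
\begin{itemize}
\item For every $\sigma$ as in \eqref{data}, the set of solutions of \eqref{CE} is non-empty, and it is compact in each of the spaces \eqref{class}.
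\item For some $\alpha\in(0,1]$, the limit equation \eqref{limit} has a non-trivial solution $W$ which belongs to $W^{2,p}_\beta$ for all $p\in[2,\infty)$. In particular, $W$ tends to zero at infinity.
\end{itemize}
\end{Theorem}

We deform the coupling constant to zero and apply Theorem \ref{LS}, as Nguyen \cite{Ng} does on closed manifolds. The new issue is that an unbounded sequence of solutions, once normalized, could concentrate farther and farther out and converge to zero. Proposition \ref{hardyM} excludes this, provided the Lichnerowicz equation is estimated in the same norm and with constant arbitrarily close to $1$.

Fix $\sigma$, and let $\mathcal S$ be the set of triples $(\varphi,W,\alpha)$ such that $\alpha\in[0,1]$, $\varphi>0$, the decay \eqref{class} holds, \eqref{Lich} is satisfied, and $\dv LW=\alpha c^2\varphi^Nd\tau$. If $\phi=tT_\tau(\phi)$, then $\varphi=T_\tau(\phi)$ belongs to such a triple, with $\alpha=t^N$. For an element of $\mathcal S$ we write
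$$A=\sigma+LW,\qquad m=c\,\tau\varphi^N,\qquad V=\varphi^{N+2}.$$
The vector equation becomes
\begin{equation}\label{vecm}
\dv LW=\alpha\,c\,m\,\frac{d\tau}\tau .
\end{equation}
Since $|d\tau|/\tau\leq C/\rho$, it implies
\begin{equation}\label{W22}
\|W\|_{W^{2,2}_\beta}\leq C\|m\| .
\end{equation}
All constants below are uniform over $\mathcal S$.

\begin{Lemma}\label{energy}
For each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that
\begin{align}
PV+(1-\varepsilon)m^2&\leq|A|^2+C_\varepsilon\chi,\label{pointwise}\\
(1-\varepsilon)\|m\|^2&\leq\|A\|^2+C_\varepsilon .\label{integrated}
\end{align}
\end{Lemma}
\begin{proof}
Multiplying \eqref{Lich} by $\varphi^{N+1}$ and using \eqref{chain}, we get $PV+m^2\leq|A|^2+\chi V$. We have $m^2=c^2\tau^2V^{2N/(N+2)}$, and $\tau$ has a positive lower bound on $\supp\chi$. Young's inequality therefore gives $\chi V\leq\varepsilon m^2+C_\varepsilon\chi$, and \eqref{pointwise} follows.

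The function $U=(V-\Theta)_+$ has compact support, because $V\to1$ and $\Theta>2$. Kato's inequality and \eqref{P} give $PU\leq\mathbf 1_{\{V>\Theta\}}PV$ in the sense of distributions. Testing against $w$, we obtain
$$0\leq\int_MU\,Pw\,dv\leq\int_{\{V>\Theta\}}\big(|A|^2-(1-\varepsilon)m^2+C_\varepsilon\chi\big)w\,dv .$$
On $\{V\leq\Theta\}$ we have $m\leq C\tau$, and $\|\tau\|<\infty$. This proves \eqref{integrated}.
\end{proof}

The next lemma passes from an integral bound to a uniform one. Its counterparts on closed manifolds are in \cite{DGH,Ng}.

\begin{Lemma}\label{bootstrap}
On any subset of $\mathcal S$ where $\|LW\|$ is bounded, $\sup\varphi$ is bounded.
\end{Lemma}
\begin{proof}
By \eqref{integrated}, \eqref{W22} and the Sobolev embedding, $A$ is bounded in $L^p_{\beta-1}$ for $2\leq p\leq N$. Choose $p\in(2,N]$ such that $n/p$ is not an integer. Let $Z\geq0$ be the decaying solution of $PZ=|A|^2+C_{1/2}\chi$. By \eqref{pointwise} and the maximum principle,
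$$V\leq\Theta+Z .$$
Since $2-n<2\beta<0$ and $p/2>1$, the function $Z$ is bounded in $W^{2,p/2}_{2\beta}$. If $p>n$, then $Z$ is uniformly bounded and we are done.

Suppose that $p<n$. The exponent $\frac{pN}{N+2}=\frac{np}{2(n-1)}$ lies between $\frac p2$ and the Sobolev exponent $\frac{np}{2(n-p)}$. So $Z^{N/(N+2)}$ is bounded in $L^p_0$. Since
$$\varphi^N|d\tau|\leq C\big(1+Z^{N/(N+2)}\big)\rho^{-2-q},$$
the source of the vector equation is bounded in $L^p_{\beta-2}$. Thus $W$ is bounded in $W^{2,p}_\beta$, and $A$ is bounded in $L^{p'}_{\beta-1}$ with $n/p'=n/p-1$. After finitely many repetitions the exponent exceeds $n$.
\end{proof}

\begin{Proposition}\label{apriori}
Under the assumptions of Theorem \ref{main}, if $\sup\varphi$ is unbounded on $\mathcal S$, then the second assertion of that theorem holds.
\end{Proposition}
\begin{proof}
By Lemma \ref{bootstrap}, there are $(\varphi_i,W_i,\alpha_i)\in\mathcal S$ with $\Lambda_i=\|LW_i\|\to\infty$. We denote division by $\Lambda_i$ with a bar. By \eqref{integrated},
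\begin{equation}\label{mbar}
\limsup\|\bar m_i\|\leq1 .
\end{equation}
In view of \eqref{W22}, we may pass to a subsequence along which $\alpha_i\to\alpha$, $\bar m_i\rightharpoonup m\geq0$ in $L^2_{\beta-1}$, and $\bar W_i\rightharpoonup W$ in $W^{2,2}_\beta$. Then $\bar A_i\to LW$ in $L^2_{\rm loc}$, and $(W,m,\alpha)$ satisfies \eqref{vecm}.

\emph{The limit is not trivial.} Choose $s\geq s_0$ so large that $\Xi=\mathbf 1_{\{\rho\geq s\}}d\tau/\tau$ satisfies \eqref{admissible}. For $h\in L^2_{\beta-1}$ define
$$Qh=L(\dv L)^{-1}\Big(c\,h\,\mathbf 1_{\{\rho<s\}}\frac{d\tau}\tau\Big).$$
The source here is supported in a fixed compact set. So the solution is bounded in $W^{2,2}_\eta$ by $C\|h\|$ for any $\eta\in(2-n,\beta)$, and $Q$ is compact with values in $L^2_{\beta-1}$. Splitting the source in \eqref{vecm} and applying Proposition \ref{hardyM}, we find
$$1=\|L\bar W_i\|\leq\theta\|\bar m_i\|+\|Q(\alpha_i\bar m_i)\| .$$
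By \eqref{mbar} and compactness, $\|Q(\alpha m)\|\geq1-\theta>0$. Hence $\alpha m\,d\tau\not\equiv0$. This shows that $\alpha>0$ and $W\not\equiv0$.

\emph{We have $m\leq|LW|$.} Let $\zeta\in C_c^\infty(M)$. On $\supp\zeta$ we have $V_i\leq Cm_i^{(N+2)/N}$, and $(N+2)/N<2$. Therefore
$$\int_M\zeta^2PV_i\,dv=\int_MV_i\,P(\zeta^2)\,dv=o(\Lambda_i^2).$$
Multiply \eqref{pointwise} by $\zeta^2/\Lambda_i^2$, integrate, and let $i\to\infty$ and then $\varepsilon\to0$. Weak lower semicontinuity gives $\int\zeta^2m^2\leq\int\zeta^2|LW|^2$. As $\zeta$ is arbitrary, $m\leq|LW|$ almost everywhere.

\emph{We have $m=|LW|$.} Multiply \eqref{Lich} by $\zeta^2/\varphi_i$ and use
$$-\int_M\zeta^2\frac{\Delta\varphi_i}{\varphi_i}\,dv=\int_M\big(2\zeta\langle\nabla\zeta,\nabla\log\varphi_i\rangle-\zeta^2|\nabla\log\varphi_i|^2\big)dv\leq\int_M|\nabla\zeta|^2dv .$$
Put $\vartheta=2/N\in(0,1)$ and $d\nu=\zeta^2(c\tau)^{1+\vartheta}dv$. After division by $\Lambda_i^{1-\vartheta}$, the resulting inequality is
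$$\int|\bar A_i|^2\,\bar m_i^{-1-\vartheta}d\nu\leq\int\bar m_i^{1-\vartheta}d\nu+o(1).$$
H\"older's inequality then yields
$$\int|\bar A_i|^{1-\vartheta}d\nu\leq\Big(\int|\bar A_i|^2\bar m_i^{-1-\vartheta}d\nu\Big)^{\frac{1-\vartheta}2}\Big(\int\bar m_i^{1-\vartheta}d\nu\Big)^{\frac{1+\vartheta}2}\leq\int\bar m_i^{1-\vartheta}d\nu+o(1).$$
The functional $f\mapsto\int f^{1-\vartheta}d\nu$ is concave and continuous on the nonnegative functions of $L^2(d\nu)$, so it is weakly upper semicontinuous. In the limit,
$$\int|LW|^{1-\vartheta}d\nu\leq\int m^{1-\vartheta}d\nu .$$
Since $m\leq|LW|$, we conclude that $m=|LW|$ almost everywhere.

Thus $W$ is a non-trivial solution of \eqref{limit}. Finally, $|\dv LW|\leq C|LW|/\rho$. Repeated use of the Sobolev embedding and of Proposition \ref{linear} gives $W\in W^{2,p}_\beta$ for all $p\in[2,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
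Assume that the second assertion fails, and fix $\sigma$. By Proposition \ref{apriori}, the set
\begin{equation}\label{homotopy}
\{\phi\in C_b:\ \phi=tT_\tau(\phi)\text{ for some }t\in[0,1]\}
\end{equation}
is bounded. Proposition \ref{compact} and Theorem \ref{LS} provide a fixed point of $T_\tau$. The first assertion now follows from Remark \ref{fixed}.
\end{proof}

\section{Applications to the Existence of Solutions}
\subsection{Existence Results for Arbitrary TT-Tensors}
The following theorem is the AE counterpart of the near-CMC theorems on closed manifolds. The form $d\tau/\tau$ is required to be small only up to a radial part, which is large enough to let $\tau$ decay.

\begin{Theorem}[\textbf{Near-CMC}]\label{nearCMC}
Let $g$ and $\tau>0$ satisfy \eqref{data}, and assume that $\Xi=d\tau/\tau$ satisfies \eqref{admissible} with $\delta<\delta_n$. Then, for every $\sigma$ as in \eqref{data}, the set of solutions of \eqref{CE} is non-empty and compact.
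\end{Theorem}
\begin{proof}
Let $W\in W^{2,2}_\beta$ solve \eqref{limit}. Proposition \ref{hardyM} with $h=\alpha|LW|$ gives $\|LW\|\leq\theta\|LW\|$. So $LW=0$, and $W=0$ by Proposition \ref{linear}. Theorem \ref{main} applies.
\end{proof}

\begin{Remark}\label{examples}
The hypothesis can be met on every AE manifold. Take $\frac{n-1}2<\delta<\delta_n$, and decrease $q$ if necessary so that $1+q\leq\delta$. Let $\kappa_0:\RR\to[0,\delta]$ be smooth, equal to $0$ on $(-\infty,s_0]$ and to $\delta$ near $+\infty$. Then we may take
$$\tau=\tau_0\,e^f\exp\Big(-\int_1^\rho\kappa_0(s)\,\frac{ds}s\Big),$$
where $\tau_0>0$ is any constant and $f$ is any bounded smooth function with $\rho|df|\leq\varepsilon_0$. This function is comparable to $\rho^{-\delta}$. Since $\delta_n>n/2$, we can choose $\delta>n/2$. If $g$ and $\sigma$ satisfy \eqref{data} with some $q>\frac{n-2}2$, all the resulting data then have finite ADM energy and momentum.
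\end{Remark}

On Euclidean space the mean curvature need not be nearly constant anywhere.

\begin{Corollary}\label{flat}
Let $(M,g)=(\RR^n,e)$. Let $\tau>0$ be a radial function which satisfies \eqref{data} and $0\leq-r\tau'\leq\delta\tau$ for some $\delta<\delta_n$. Then \eqref{CE} is solvable for every $\sigma$ as in \eqref{data}.

In particular, on $\RR^3$ the system with
$$\tau=\tau_0(1+r^2)^{-\delta/2},\qquad\tau_0>0,\quad1<\delta<18/\sqrt{139},$$
is solvable for every smooth TT-tensor which is $O(r^{-1-\varepsilon})$ for some $\varepsilon>0$.
\end{Corollary}
\begin{proof}
A solution $W$ of \eqref{limit} in the class of Theorem \ref{main} is $C^1$. It satisfies the equation of Theorem \ref{hardy} with $h=-\alpha r\tau'|LW|/(\delta\tau)$, and $0\leq h\leq|LW|$. Hence $LW=0$ and $W=0$, so Theorem \ref{main} applies.
\end{proof}

\subsection{Solutions in Every Conformal Class}
Once $\sigma$ is fixed, all restrictions on the mean curvature near infinity can be removed. This is of most interest when $g$ is not Yamabe positive, because its conformal class then contains no maximal vacuum data \cite{Ma05,DM}.

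\begin{Theorem}\label{everyclass}
Let $(g,\tau_\infty,\sigma)$ be any data satisfying \eqref{data}. There is a smooth function $\tau$, equal to $\tau_\infty$ outside a compact set, such that \eqref{CE} has a solution for $(g,\tau,\sigma)$.

In particular, taking $\tau_\infty=0$, the conformal class of $g$ contains vacuum initial data with TT-tensor $\sigma$ and compactly supported mean curvature.
\end{Theorem}
\begin{proof}
Choose $\frac{n-1}2<\delta<\delta_n$, and work first with $q_0=\min\{q,\delta-1\}$ in place of $q$. Let $\tau_*$ be a mean curvature given by Remark \ref{examples}. The limit equation for $\tau_*$ has only the trivial solution. By Proposition \ref{apriori}, the set \eqref{homotopy} for $\tau_*$ is contained in an open ball of $C_b$ centred at $0$, of radius $\Lambda$ say.

Let $\zeta$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and set
$$\tau_j=\big(1-\zeta(\rho/j)\big)\tau_*+\zeta(\rho/j)\,\tau_\infty .$$
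These functions satisfy \eqref{data} uniformly with the exponent $q_0$, and they converge to $\tau_*$ in $C^1_{\rm loc}$.

Suppose that for infinitely many $j$ there are $t_j\in[0,1]$ and $\phi_j$ with $\|\phi_j\|_{C_b}=\Lambda$ and $\phi_j=t_jT_{\tau_j}(\phi_j)$. By Proposition \ref{compact}, a subsequence converges to some $\phi$ with $\|\phi\|_{C_b}=\Lambda$ and $\phi=tT_{\tau_*}(\phi)$. This contradicts the choice of $\Lambda$. Theorem \ref{LS} therefore gives a fixed point of $T_{\tau_j}$ for all large $j$.

Each $\tau_j$ satisfies \eqref{data} with the original exponent $q$. By the argument of Remark \ref{fixed}, the solution satisfies \eqref{class} with this exponent as well.
\end{proof}

\begin{Remark}
We do not claim that $\delta_n$ is optimal in Theorems \ref{main} and \ref{nearCMC}, and we prove nothing about uniqueness. The fall-off $\tau\sim r^{1-n}$ is covered by Theorem \ref{everyclass}, where $\tau$ depends on $\sigma$. We do not know whether a single non-zero mean curvature with this fall-off can serve for all TT-tensors.
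\end{Remark}

\end{document}
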